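\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3truecm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\1}[1]{\mathbf{1}_{#1}}

\begin{document}
\title[Deviation bounds in the frog model]
{A short proof of the deviation bounds\\ for the first passage time in the frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the frog model on $\Z^d$, $d \geq 2$, with an i.i.d.\ initial configuration, Kubota proved stretched exponential bounds for both large deviation tails of the first passage time, together with a concentration inequality.
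We derive all three results from a single application of Talagrand's convex distance inequality.
The argument needs no renormalization, no percolation estimates and no truncated passage time.
It also removes the upper restriction on the range of the concentration inequality, and it relaxes the assumption of a finite mean number of frogs to a condition that is sharp for the left tail.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Fix $d \geq 2$, and let $|\cdot|$ denote the $\ell^1$-norm on $\R^d$.
Each site $z \in \Z^d$ carries $\omega(z)$ frogs, where the $\omega(z)$ are i.i.d.\ with values in $\{0,1,2,\dots\}$ and $p:=P(\omega(0) \geq 1)>0$.
Once woken, the $\ell$-th frog of $z$ follows a simple random walk $(S_k(z,\ell))_{k \geq 0}$ started at $z$, and it wakes the frogs of every site it visits.
The walks are independent of each other and of $\omega$.
With $\inf\emptyset:=\infty$, put
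\[
	\tau(u,v):=\inf\{ k \geq 0: S_k(u,\ell)=v \text{ for some } 1 \leq \ell \leq \omega(u) \}.
\]
If only the frogs of $u$ are awake at time zero, then $v$ is first visited at the \emph{first passage time}
\[
	T(u,v):=\inf\Biggl\{ \sum_{i=1}^m \tau(x_{i-1},x_i): m \geq 1,\ x_0=u,\ x_m=v,\ x_i \in \Z^d \Biggr\}.
\]
Let $\I:=\{ z:\omega(z) \geq 1 \}$ be the set of \emph{occupied} sites, and write $\P:=P(\,\cdot \mid 0 \in \I)$.

We use two facts about this model, both due to Alves, Machado, Popov and Ravishankar.
They are the tail estimate \cite[Lemmata~2.2 and 2.3]{AMPR} and the shape theorem \cite[Theorem~1.1]{AMPR}, which defines the \emph{time constant} $\mu$.
These are also the starting point of \cite{Kub}, and we state them in the form used there.

\begin{prop}[\cite{AMPR}]\label{prop:AMPR}
The following hold.
\begin{enumerate}
	\item There are $C,c>0$ and $\kappa \in (0,1)$ such that $\P(T(0,x) \geq t) \leq Ce^{-ct^\kappa}$ whenever $x \in \Z^d$ and $t \geq |x|^4$.
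	\item There is a norm $\mu$ on $\R^d$, with $\mu(x) \geq |x|$, such that $\P$-almost surely $T(0,x)=\mu(x)+o(|x|)$ as $|x| \to \infty$.
\end{enumerate}
\end{prop}

\subsection{Main results}
We give a new proof of the three main theorems of Kubota \cite[Theorems~1.2--1.4]{Kub}.
The first holds for every law of $\omega(0)$ with $p>0$.

\begin{thm}\label{thm:right}
There is $\alpha_1 \in (0,1)$ such that, for every $\epsilon>0$,
\[
	\limsup_{|x| \to \infty} |x|^{-\alpha_1} \log \P\bigl( T(0,x) \geq (1+\epsilon)\mu(x) \bigr)<0.
\]
\end{thm}

The other two are proved in \cite{Kub} when $E[\omega(0)]<\infty$.
That assumption is the case $\delta=1$ of the condition
\begin{equation}\label{eq:moment}
	E\bigl[ \exp\{ (\log^+\omega(0))^\delta \} \bigr]<\infty \quad \text{for some } \delta>0,
\end{equation}
which is all that our argument requires.

\begin{thm}\label{thm:left}
Under \eqref{eq:moment}, there is $\alpha_2 \in (0,1)$ such that, for every $\epsilon>0$,
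\[
	\limsup_{|x| \to \infty} |x|^{-\alpha_2} \log \P\bigl( T(0,x) \leq (1-\epsilon)\mu(x) \bigr)<0.
\]
\end{thm}

As in \cite{Kub}, let $u^*$ be an occupied site nearest to $u$, ties being broken by any deterministic rule, and define the \emph{modified first passage time} $T^*(u,v):=T(u^*,v^*)$.
Both $T$ and $T^*$ obey the triangle inequality.

\begin{thm}\label{thm:con}
Under \eqref{eq:moment}, there are $C_1,C_2,C_3>0$ and $\alpha_3 \in (0,1)$ such that, for all $x \in \Z^d \setminus \{0\}$ and all $t \geq C_1(1+\log|x|)^{1/\alpha_3}$,
\[
	P\Bigl( \bigl| T^*(0,x)-E[T^*(0,x)] \bigr| \geq t\sqrt{|x|} \Bigr) \leq C_2e^{-C_3t^{\alpha_3}}.
\]
\end{thm}

The version in \cite{Kub} has the further restriction $t \leq \gamma\sqrt{|x|}$, with constants depending on $\gamma$.
As there, the exponents $\alpha_i$ are not optimized.

Condition \eqref{eq:moment} is necessary for Theorem~\ref{thm:left}, except when $\mu=|\cdot|$ and the event in that theorem is empty.
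To see this, take $y \in \Z^d \setminus \{0\}$ and $\epsilon>0$ with $(1-\epsilon)\mu(y) \geq |y|$.
Among $(2d)^{n|y|}$ frogs at the origin, at least one follows a prescribed shortest path to $ny$ with probability at least $1-e^{-1}$; the same effect is used in \cite[Theorem~1.2]{AMPR}.
Therefore
\[
	\P\bigl( T(0,ny) \leq (1-\epsilon)\mu(ny) \bigr) \geq (1-e^{-1})\,\P\bigl( \omega(0) \geq (2d)^{n|y|} \bigr),
\]
and the conclusion of Theorem~\ref{thm:left} forces \eqref{eq:moment} for every $\delta<\alpha_2$.

\subsection{Earlier literature}
The frog model first appeared in print in \cite{TW}, and its shape theorem was established in \cite{AMP,AMPR}.
The closest work to ours is \cite{Kub}, which adapts the methods of Garet and Marchand \cite{GM07,GM10} for the chemical distance.
The right tail is treated there by two renormalizations, each relying on stochastic domination and on distance estimates in supercritical percolation.
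For concentration, $T^*$ is compared with a truncated passage time, to which two exponential Efron--Stein inequalities are applied.
Both this comparison and the return from $T^*$ to $T$ depend on a bound for the jumps of optimal sequences, which in turn depends on the first renormalization.
None of these steps is needed below.
We keep from \cite{Kub} the use of $T^*$ and the idea of deducing the left tail from concentration.

Sharper results are known when every site has exactly one frog.
Can and Nakajima \cite{CN} proved that the variance is sublinear, using estimates from \cite{Kub}.
Can, Kubota and Nakajima \cite{CKN} found the exact speed and rate of the right tail, by an exploration process and a multiscale renormalization.
We do not recover these results, and they do not cover random initial configurations.
See \cite{FK} for a recent account of the subject.

The application of the convex distance inequality to first passage percolation goes back to Talagrand \cite[Section~8.3]{Tal}.
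Applying it outside a set of exceptional outcomes is a known device in combinatorics; see for instance \cite{BJ}.
The local repair of an optimal sequence after one site is resampled appears in \cite[Section~3]{CN}, as does the remark that the frog at the target plays no role.
Bounding the passage time by a sum of short passage times along a deterministic path is standard, and is done for frogs in \cite[Section~2, Step~4]{AMPR}.
The contribution of this paper is to combine these ideas in Proposition~\ref{prop:key}, which applies directly to $T^*$ and yields all three theorems.

\subsection{Organization of the paper}
Section~\ref{sect:pre} contains three elementary lemmata and Proposition~\ref{prop:key}.
The idea of the proposition is as follows.
With high probability, $T^*(u,v) \leq L|u-v|$ throughout a large box, where $L$ is a free parameter.
A fast route from $0^*$ to $x^*$ in one configuration can then be reused in any other configuration satisfying this bound, because a step of length $r$ that is no longer available can be replaced at cost $Lr$.
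In Talagrand's inequality these costs enter only through the sum of the squared step lengths, which we call the energy of the route.

It remains to find fast routes of small energy.
In Section~\ref{sect:right} we obtain one by passing through closely spaced checkpoints, and this proves Theorem~\ref{thm:right}.
In Section~\ref{sect:left} we observe that, under \eqref{eq:moment}, an optimal route already has small energy, because frogs move diffusively.
This proves Theorems~\ref{thm:left} and \ref{thm:con}.

We close with some notation.
The letters $C,C',c$ denote positive constants that depend only on $d$ and the law of $\omega(0)$ and may change from line to line.
The data attached to a site $z$ are
\[
	U_z:=\bigl( \omega(z),(S_\cdot(z,\ell))_{\ell \geq 1} \bigr).
\]
The $U_z$ are independent, $\tau(u,v)$ is a function of $U_u$, and $\tau(u,v) \geq |u-v|$.
If $T^*(u,v)$ is finite, then it is attained by a sequence of occupied sites, since finite values of $\tau$ are integers and $\tau(z,\cdot)=\infty$ for $z \notin \I$.

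\section{Preliminaries}\label{sect:pre}

\subsection{Elementary estimates for the modified first passage time}
The first lemma lets us work with $T^*$ from now on.

\begin{lem}\label{lem:transfer}
For every $x \neq 0$ and every $B \subset [-\infty,\infty]$,
\[
	\P(T(0,x) \in B) \leq p^{-2}P(T^*(0,x) \in B).
\]
\end{lem}
\begin{proof}
A sequence from $0$ to $x$ may be stopped when it first reaches $x$, so $T(0,x)$ is a function of $(U_z)_{z \neq x}$.
Hence
\[
	p^2\,\P(T(0,x) \in B)=P(T(0,x) \in B,\ 0 \in \I,\ x \in \I).
\]
When $0$ and $x$ are both occupied, $T(0,x)=T^*(0,x)$.
\end{proof}

A ball of radius $r$ around a site contains at least $r$ sites, so
\begin{equation}\label{eq:hole}
	P(|u^*-u|>r) \leq (1-p)^r,\qquad u \in \Z^d,\ r>0.
\end{equation}

\begin{lem}\label{lem:local}
There is $\beta \in (0,1)$ such that $P(T^*(u,v)>L) \leq Ce^{-L^\beta}$ for all $L \geq 1$ and all $u,v \in \Z^d$ with $|u-v|=1$.
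\end{lem}
\begin{proof}
We may assume that $r:=L^{1/4}/3 \geq 1$.
If $|u^*-u| \leq r$ and $|v^*-v| \leq r$, then $|u^*-v^*|^4 \leq (2r+1)^4 \leq L$.
A union bound over the possible values of $u^*$ and $v^*$, with \eqref{eq:hole} and Proposition~\ref{prop:AMPR}(1), gives
\[
	P(T^*(u,v)>L) \leq 2(1-p)^r+(2r+1)^{2d}Ce^{-cL^\kappa}.
\]
Thus any positive $\beta<\min\{\kappa,1/4\}$ will do.
\end{proof}

\begin{lem}\label{lem:mean}
As $|y| \to \infty$, we have $E[T^*(u,u+y)]=\mu(y)+o(|y|)$ uniformly in $u \in \Z^d$.
\end{lem}
\begin{proof}
Put $X:=(T^*(u,u+y)-\mu(y))/|y|$.
By Lemma~\ref{lem:local} and the triangle inequality along a shortest lattice path, $E[X^2] \leq C$.
It therefore suffices to show that $X \to 0$ in probability, uniformly in $u$.
For fixed $\epsilon,r>0$, the bound \eqref{eq:hole} and a union bound over the values $u^*=u+v$ and $(u+y)^*=u+y+w$ give
\[
	P(|X|>\epsilon) \leq 2(1-p)^r+\sum_{|v|,|w| \leq r} \P\bigl( |T(0,y+w-v)-\mu(y)|>\epsilon|y| \bigr).
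\]
The right side does not involve $u$.
Since $|\mu(y+w-v)-\mu(y)| \leq \mu(w-v)$, each summand tends to zero as $|y| \to \infty$, by Proposition~\ref{prop:AMPR}(2).
Now let $r \to \infty$.
\end{proof}

\subsection{Comparison of two configurations}
We use Talagrand's convex distance inequality in the following form; see \cite[Theorem~4.1.1 and Lemma~4.1.2]{Tal} or \cite[Section~7.6]{AS}.

\begin{prop}[Talagrand]\label{prop:Tal}
Let $A$ and $B$ be events in a product of finitely many probability spaces, and let $h>0$.
Suppose that for each $\xi \in B$ there are weights $w_j \geq 0$, which may depend on $\xi$, such that $\sum_j w_j^2 \leq 1$ and
\[
	\sum_j w_j\1{\{ \xi_j \neq \xi'_j \}} \geq h \qquad \text{for all } \xi' \in A.
\]
Then $P(A)P(B) \leq e^{-h^2/4}$.
\end{prop}

Given $x \in \Z^d \setminus \{0\}$ and $L \geq 1$, let $\Lambda:=\Z^d \cap [-2L|x|,2L|x|]^d$ and
\[
	G:=\bigl\{ |0^*| \leq L,\ |x^*-x| \leq L,\ \text{and } T^*(u,v) \leq L|u-v| \text{ for all } u,v \in \Lambda \bigr\}.
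\]
By the triangle inequality, the last condition needs to be checked only for neighbors $u,v \in \Lambda$.
Hence \eqref{eq:hole} and Lemma~\ref{lem:local} give
\begin{equation}\label{eq:G}
	P(G^c) \leq C(L|x|)^de^{-L^\beta}.
\end{equation}

A \emph{route} is a sequence $(x_0,\dots,x_m)$, $m \geq 0$, of occupied sites with $x_0=0^*$ and $x_m=x^*$.
Its \emph{duration} and its \emph{energy} are, respectively,
\[
	\sum_{i=1}^m \tau(x_{i-1},x_i) \qquad \text{and} \qquad \sum_{i=1}^m |x_i-x_{i-1}|^2.
\]
On $G$, a route of duration at most $L|x|$ lies in $\Lambda$, since its sites satisfy $|x_i| \leq L+L|x|$.
Let $R(a,q)$ be the event that some route has duration at most $a$ and energy at most $q$.

\begin{prop}\label{prop:key}
For all $x \neq 0$, $L \geq 1$, $a \in \R$ and $q,s>0$,
\[
	P\bigl( G \cap R(a,q) \bigr)\,P\bigl( G \cap \{ T^*(0,x) \geq a+2L^2+s \} \bigr)
	\leq \exp\biggl\{ -\frac{s^2}{16L^2q} \biggr\}.
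\]
\end{prop}
\begin{proof}
Call the first event $B$ and the second $A$.
We may assume $a \leq L|x|$, since otherwise $A$ is empty.
Fix a configuration $U=(U_z)_z \in B$, and choose in it a route $(x_0,\dots,x_m)$ of duration at most $a$ and energy at most $q$.
This route lies in $\Lambda$.
Erasing a loop only deletes steps, so we may take its sites to be distinct.
Put $r_i:=|x_i-x_{i-1}|$ for $1 \leq i \leq m$ and $r_0=r_{m+1}:=0$, and define
\[
	w_{x_i}:=\frac{r_i+r_{i+1}}{2\sqrt{q}} \quad (0 \leq i \leq m),\qquad w_z:=0 \quad \text{for all other } z.
\]
Then $\sum_z w_z^2 \leq q^{-1}\sum_i r_i^2 \leq 1$.

Now take any $U' \in A$.
Write $D$ for the function $T^*$ computed in $U'$, while $\tau$ continues to refer to $U$.
If $U$ and $U'$ agree at both $x_{i-1}$ and $x_i$, then these two sites are occupied in $U'$, and $D(x_{i-1},x_i) \leq \tau(x_{i-1},x_i)$.
In every case $D(x_{i-1},x_i) \leq Lr_i$, because $U' \in G$.
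Moreover, $U \in G$ gives $|x_0| \leq L$ and $|x_m-x| \leq L$, so $D(0,x_0)$ and $D(x_m,x)$ are at most $L^2$.
By the triangle inequality,
\begin{align*}
	a+2L^2+s \leq D(0,x)
	&\leq D(0,x_0)+\sum_{i=1}^m D(x_{i-1},x_i)+D(x_m,x)\\
	&\leq 2L^2+a+L\sum_{i=1}^m r_i\Bigl( \1{\{ U_{x_{i-1}} \neq U'_{x_{i-1}} \}}+\1{\{ U_{x_i} \neq U'_{x_i} \}} \Bigr)\\
	&=2L^2+a+2L\sqrt{q}\sum_{z \in \Lambda} w_z\1{\{ U_z \neq U'_z \}}.
\end{align*}
Apply Proposition~\ref{prop:Tal} with $h=s/(2L\sqrt{q})$.
The coordinates are the $U_z$, $z \in \Lambda$, together with one further coordinate $(U_z)_{z \notin \Lambda}$ of weight zero.
\end{proof}

\section{Right tail large deviation bound}\label{sect:right}

\begin{proof}[\bf Proof of Theorem~\ref{thm:right}]
Fix $\epsilon>0$, let $|x|$ be large, and set
\[
	L:=|x|^{1/5},\qquad n:=\lceil |x|/L \rceil,\qquad a:=(1+\epsilon/2)\mu(x).
\]
For $0 \leq j \leq n$, let $y_j \in \Lambda$ be the coordinatewise integer part of $jx/n$.
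Each increment $y_j-y_{j-1}$ is within distance $d$ of $x/n$.
In particular, its length is at most $2L$ and tends to infinity with $|x|$.
By Lemma~\ref{lem:mean}, the sum $Y:=\sum_{j=1}^n T^*(y_{j-1},y_j)$ satisfies
\[
	E[Y]=n\bigl( \mu(x/n)+o(L) \bigr)=(1+o(1))\mu(x).
\]
Markov's inequality gives $P(Y>a) \leq (1+o(1))/(1+\epsilon/2)$, and $P(G^c) \to 0$ by \eqref{eq:G}.
So there is $c_\epsilon>0$ such that $P(G \cap \{ Y \leq a \}) \geq c_\epsilon$ for all large $|x|$.

On $G \cap \{ Y \leq a \}$, concatenate optimal sequences for the $n$ terms of $Y$.
The result is a route of duration $Y$.
A step $(u,v)$ in its $j$-th piece satisfies
\[
	|u-v| \leq \tau(u,v) \leq T^*(y_{j-1},y_j) \leq 2L^2,
\]
and hence $|u-v|^2 \leq 2L^2\tau(u,v)$.
The energy of the route is thus at most $q:=2L^2a$, and $P(G \cap R(a,q)) \geq c_\epsilon$.

Take $s:=\epsilon\mu(x)/4$.
For large $|x|$ we have $a+2L^2+s \leq (1+\epsilon)\mu(x)$.
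Since $\mu(x) \geq |x|=L^5$,
\[
	\frac{s^2}{16L^2q}=\frac{\epsilon^2\mu(x)}{256(2+\epsilon)L^4} \geq \frac{\epsilon^2L}{256(2+\epsilon)}.
\]
Proposition~\ref{prop:key} and \eqref{eq:G} now yield
\[
	P\bigl( T^*(0,x) \geq (1+\epsilon)\mu(x) \bigr)
	\leq C|x|^{6d/5}e^{-|x|^{\beta/5}}+\frac{1}{c_\epsilon}\exp\biggl\{ -\frac{\epsilon^2|x|^{1/5}}{256(2+\epsilon)} \biggr\}.
\]
By Lemma~\ref{lem:transfer}, the theorem holds with $\alpha_1=\beta/5$.
\end{proof}

\section{Left tail large deviation and concentration bounds}\label{sect:left}
We assume \eqref{eq:moment} in this section, and first reduce the left tail to concentration.

\begin{proof}[\bf Proof of Theorem~\ref{thm:left}]
Fix $\epsilon>0$.
For large $|x|$, Lemma~\ref{lem:mean} gives $E[T^*(0,x)] \geq (1-\epsilon/2)\mu(x)$.
By Lemma~\ref{lem:transfer} and $\mu(x) \geq |x|$,
\[
	\P\bigl( T(0,x) \leq (1-\epsilon)\mu(x) \bigr)
	\leq p^{-2}P\bigl( T^*(0,x)-E[T^*(0,x)] \leq -\epsilon|x|/2 \bigr).
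\]
Theorem~\ref{thm:con} with $t=\epsilon\sqrt{|x|}/2$ gives the claim with $\alpha_2=\alpha_3/2$.
\end{proof}

For Theorem~\ref{thm:con} we need one more event.
Given $x \neq 0$ and $L \geq 1$, let
\[
	F:=G \cap \bigl\{ |S_k(u,\ell)-u|^2 \leq Lk \text{ for all } u \in \Lambda,\ \ell \leq \omega(u),\ k \leq L|x| \bigr\}.
\]

\begin{lem}\label{lem:F}
There is $\beta' \in (0,1)$ such that $P(F^c) \leq C|x|^{d+1}e^{-L^{\beta'}}$ for all $x \neq 0$ and $L \geq 1$.
\end{lem}
\begin{proof}
We have $|z|=\max_\sigma \sigma \cdot z$, where $\sigma$ ranges over $\{-1,1\}^d$.
For each $\sigma$, the variable $\sigma \cdot (S_k(u,\ell)-u)$ is a sum of $k$ independent symmetric signs.
Hoeffding's inequality therefore gives $P(|S_k(u,\ell)-u|^2>Lk) \leq 2^de^{-L/2}$.
Treating separately the sites with more than $e^{L/4}$ frogs, we get
\[
	P(F^c) \leq P(G^c)+\#\Lambda\,\Bigl( P\bigl( \omega(0)>e^{L/4} \bigr)+e^{L/4} \cdot L|x| \cdot 2^de^{-L/2} \Bigr).
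\]
Here $\#\Lambda \leq (5L|x|)^d$, and $P(\omega(0)>e^{L/4}) \leq Ce^{-(L/4)^\delta}$ by \eqref{eq:moment}.
In view of \eqref{eq:G}, any positive $\beta'<\min\{\beta,\delta\}$ will do.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:con}]
Write $Z:=T^*(0,x)$, and let $L \geq 1$ be arbitrary.
On $F$ we have $Z \leq L|x|$, so a route of duration $Z$ lies in $\Lambda$.
Each of its steps $(u,v)$ is made by a frog of $u$ in time $\tau(u,v) \leq L|x|$, and so $|u-v|^2 \leq L\tau(u,v)$.
Its energy is therefore at most $LZ \leq L^2|x|$.
This shows that, for every $a \in \R$,
\[
	F \cap \{ Z \leq a \} \subset G \cap R(a,L^2|x|).
\]
Apply Proposition~\ref{prop:key} with $q=L^2|x|$ and $s=4L^3\sqrt{|x|}$.
Since $2L^2+s \leq 6L^3\sqrt{|x|}$, we obtain
\begin{equation}\label{eq:product}
	P(Z \leq a)\,P\bigl( Z \geq a+6L^3\sqrt{|x|} \bigr) \leq e^{-L^2}+2P(F^c).
\end{equation}

Let $M$ be a median of $Z$, and put $\alpha_3:=\beta'/4$.
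For $t \geq 6$, choose $L$ with $6L^3=t$, and use \eqref{eq:product} with $a=M$ and with $a=M-t\sqrt{|x|}$.
By Lemma~\ref{lem:F},
\[
	P\bigl( |Z-M| \geq t\sqrt{|x|} \bigr) \leq C|x|^{d+1}e^{-(t/6)^{\beta'/3}} \leq C'|x|^{d+1}e^{-2t^{\alpha_3}}.
\]
After enlarging $C'$, the final bound holds for all $t \geq 0$.
With $t_0:=((d+1)\log|x|)^{1/\alpha_3}$, it follows that
\begin{equation}\label{eq:median}
	P\bigl( |Z-M| \geq t\sqrt{|x|} \bigr) \leq C'e^{-t^{\alpha_3}},\qquad t \geq t_0.
\end{equation}
Integrating \eqref{eq:median} in $t$ gives $|E[Z]-M| \leq (t_0+C)\sqrt{|x|}$.
Hence, for $t \geq 2(t_0+C)$,
\[
	P\bigl( |Z-E[Z]| \geq t\sqrt{|x|} \bigr) \leq P\bigl( |Z-M| \geq t\sqrt{|x|}/2 \bigr) \leq C'e^{-(t/2)^{\alpha_3}}.
\]
Finally, $2(t_0+C) \leq C_1(1+\log|x|)^{1/\alpha_3}$ for a suitable $C_1$, which proves the theorem.
\end{proof}

\end{document}
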